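\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Isotypic components and Pieri's rule]{Dimensions of isotypic components of tensor representations of the symmetric group via Pieri's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski conjectured, and Mkrtchyan proved, that when $N$ is at least of order $\sqrt n$, the largest and the typical isotypic components of the $S_n$-module $(\mathbb{C}^N)^{\otimes n}$ have dimension $N^ne^{-\Theta(\sqrt n)}$. That proof rests on the solution of a variational problem for the limit shape of random Young diagrams. We give a short proof that uses no limit shape. Pieri's rule and one application of the Cauchy--Schwarz inequality bound the dimension of every component, for all $n$ and $N$. The resulting constant improves on the one given by the variational method, also in the Plancherel case treated by Vershik and Kerov.
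\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{Y}^n$ for the set of Young diagrams with $n$ cells, and $V_\lambda$ for the irreducible complex representation of the symmetric group $S_n$ labelled by $\lambda\in\mathbb{Y}^n$. In any representation of $S_n$, the copies of $V_\lambda$ span a subrepresentation, the \emph{isotypic component} of type $\lambda$. The fraction of the regular representation occupied by this component is the Plancherel probability
$$
\mathbb{P}l^n(\lambda)=\frac{(\dim V_\lambda)^2}{n!}.
$$
Vershik and Kerov \cite{VK85} showed that $-n^{-1/2}\ln\mathbb{P}l^n(\lambda)$ stays between two positive constants as $n\to\infty$, both for the most probable diagram and for a typical one. Olshanski conjectured the analogous statement for tensor representations, and Mkrtchyan \cite{Mk12} established it. The purpose of this article is to give an elementary proof of Mkrtchyan's theorems.

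\subsection{Main results}
Let $S_n$ permute the factors of $(\mathbb{C}^N)^{\otimes n}$, and let $E_\lambda$ be the isotypic component of type $\lambda$. It is nonzero precisely when $\lambda$ lies in the set $\mathbb{Y}_N^n\subset\mathbb{Y}^n$ of diagrams with at most $N$ rows. Therefore
$$
\mathbb{P}_N^n(\lambda)=\frac{\dim E_\lambda}{N^n}
$$
is a probability measure on $\mathbb{Y}_N^n$. Throughout, we put
$$
\alpha_c=\frac1{2(1+c)},\qquad \beta=\frac{2\pi}{\sqrt6}.
$$
We prove Theorems 1.1 and 1.2 of \cite{Mk12} in the following explicit form.

\begin{theorem}
\label{thm:max}
Fix $c>0$. There is a number $n_0(c)$ such that all integers $n\geq n_0(c)$ and $N>\sqrt n/c$ satisfy
$$
\alpha_c<-\frac1{\sqrt n}\ln\frac{\max_{\lambda\in\mathbb{Y}_N^n}\dim E_\lambda}{N^n}<\beta.
$$
\end{theorem}

\begin{theorem}
\label{thm:meas}
Fix $c\geq0$, and let $N=N(n)$ satisfy $\sqrt n/N\to c$. Then
$$
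\lim_{n\to\infty}\mathbb{P}_N^n\left\{\lambda:\ \alpha_c<-\frac1{\sqrt n}\ln\frac{\dim E_\lambda}{N^n}<\beta\right\}=1.
$$
\end{theorem}

The constant $\beta$ is that of \cite{VK85,Mk12}, and as in those papers it comes from counting diagrams. The substance of both theorems is the lower bound, which says that no diagram is too probable. The lower constants are compared in Remark \ref{rem:constants}.

\subsection{Limit shapes and earlier work}
Scaled random diagrams have a limit shape. It was found by Vershik and Kerov \cite{VK77} and by Logan and Shepp \cite{LS} for $\mathbb{P}l^n$, and by Biane \cite{Bia} for $\mathbb{P}_N^n$. The proofs in \cite{VK85} and \cite{Mk12} write $-\ln$ of the probability as an integral functional plus correction terms, show that the limit shape minimizes the functional, and identify its quadratic part with a Sobolev norm. The lower bound then holds because a boundary with slopes $\pm1$ cannot follow the curved limit shape too closely. For $\mathbb{P}_N^n$ this takes a long series of explicit integrations, with the cases $c<1$, $c=1$ and $c>1$ kept apart.

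The same variational formulas underlie the finer results obtained since. The scaled logarithm of the probability of a typical diagram converges to a constant, by Bufetov \cite{Buf} for $\mathbb{P}l^n$ and by Mkrtchyan \cite{Mk14} for $\mathbb{P}_N^n$ with $c\neq1$. Aggarwal and Elboim \cite{AE} recently proved convergence for the maximum of $\mathbb{P}l^n$. Our argument does not give these limits, nor the new proof of Biane's theorem that comes out of \cite{Mk12}.

We compare a diagram $\lambda$ with its neighbors, the diagrams obtained by adding at most one cell to each row. Pieri's rule gives the exact sum of the dimensions of the corresponding representations of $GL(N,\mathbb{C})$. There are few neighbors of a given size, because $\lambda$ has at most $\sqrt{2n}+1$ different row lengths. Since the probability is quadratic in the dimension, the neighbors together must be exponentially more probable than $\lambda$.

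The ingredients have precedents. Vershik and Kerov \cite{VK85} bounded the expected length of the first row by adding one cell to a diagram and applying the Cauchy--Schwarz inequality to two consecutive Plancherel measures. Pak, Panova and Yeliussizov \cite[Sections 3.3 and 4]{PPY} bounded Kronecker and Littlewood--Richardson coefficients by counting dimensions in a product of representations, in the first case with the Cauchy--Schwarz inequality. They pass from dimensions to multiplicities, and we go in the opposite direction. Bounds on the number of terms in Pieri's rule appear, for example, in the proof of \cite[Lemma 3.1]{PP}.

\subsection{Outline of the article}
Section \ref{sec:SW} states the classical facts that we use. Section \ref{sec:ineq} proves an upper bound for $\mathbb{P}_N^n(\lambda)$ valid for all $n$, $N$ and $\lambda$. Section \ref{sec:main} deduces the two theorems.

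\section{Schur--Weyl Duality and Pieri's Rule}
\label{sec:SW}

We regard $\lambda\in\mathbb{Y}_N^n$ as a sequence of exactly $N$ integers $\lambda_1\geq\dots\geq\lambda_N\geq0$ with sum $n$. Its cells are the pairs $(i,j)$ with $1\leq j\leq\lambda_i$. Let $W_\lambda$ be the irreducible representation of $GL(N,\mathbb{C})$ with highest weight $\lambda$.

By Schur--Weyl duality \cite[Section 6.1]{FH}, $E_\lambda\cong V_\lambda\otimes W_\lambda$. If $H_\lambda$ is the product of the hook lengths of $\lambda$, the hook formula \cite[Section 4.1]{FH} and the hook-content formula \cite[I.3, Example 4]{Mac} read
$$
\dim V_\lambda=\frac{n!}{H_\lambda},\qquad
\dim W_\lambda=\frac1{H_\lambda}\prod_{(i,j)\in\lambda}(N+j-i).
$$
Eliminating $H_\lambda$ gives
\begin{equation}
\label{eq:square}
\mathbb{P}_N^n(\lambda)=\frac{n!\,(\dim W_\lambda)^2}{N^n\prod_{(i,j)\in\lambda}(N+j-i)}.
\end{equation}

For $I\subset\{1,\dots,N\}$, let $\lambda+I$ be the sequence obtained by adding $1$ to $\lambda_i$ for each $i\in I$. Let $\mathcal{A}(\lambda)$ be the family of those $I$, the empty set included, for which $\lambda+I$ is nonincreasing. Pieri's rule \cite[I.(5.17)]{Mac} states that for $0\leq r\leq N$,
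$$
W_\lambda\otimes\Lambda^r\mathbb{C}^N\cong\bigoplus_{I\in\mathcal{A}(\lambda),\ |I|=r}W_{\lambda+I}.
$$
Take dimensions, multiply by $t^r$ and sum over $r$. Since $\dim\Lambda^r\mathbb{C}^N=\binom Nr$, the result is
\begin{equation}
\label{eq:Pieri}
(1+t)^N=\sum_{I\in\mathcal{A}(\lambda)}t^{|I|}\,\frac{\dim W_{\lambda+I}}{\dim W_\lambda}.
\end{equation}

\section{An Inequality for the Measure}
\label{sec:ineq}

\begin{proposition}
\label{prop:bound}
For all $n,N\geq1$, all $\lambda\in\mathbb{Y}_N^n$ and all $0<x<1$,
$$
\mathbb{P}_N^n(\lambda)\leq\frac{n+1}{(1-x^2)^{\sqrt{2n}+1}}\,\exp\left(-2x\sqrt n+\frac{2x^2n}N\right).
$$
\end{proposition}

\begin{proof}
Put $t=x\sqrt n/N$. Let $I\in\mathcal{A}(\lambda)$ and $r=|I|$. The diagram $\lambda+I\in\mathbb{Y}_N^{n+r}$ consists of $\lambda$ and the cells $(i,\lambda_i+1)$, $i\in I$. Applying \eqref{eq:square} to both diagrams, we get
\begin{align*}
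\mathbb{P}_N^n(\lambda)\left(t^r\,\frac{\dim W_{\lambda+I}}{\dim W_\lambda}\right)^2
&=\frac{n!}{(n+r)!}\,\mathbb{P}_N^{n+r}(\lambda+I)\prod_{i\in I}t^2N(N+\lambda_i+1-i)\\
&\leq\underbrace{\left(\frac n{n+1}\right)^r\mathbb{P}_N^{n+r}(\lambda+I)}_{u_I}\ 
\underbrace{\prod_{i\in I}x^2\left(1+\frac{\lambda_i}N\right)}_{v_I}.
\end{align*}
Take square roots and sum over $I\in\mathcal{A}(\lambda)$. By \eqref{eq:Pieri} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:CS}
\mathbb{P}_N^n(\lambda)\,(1+t)^{2N}\leq\Big(\sum_I\sqrt{u_Iv_I}\Big)^2\leq\sum_Iu_I\cdot\sum_Iv_I.
\end{equation}

Different sets $I$ give different diagrams, and each $\mathbb{P}_N^{n+r}$ has total mass one. Hence
$$
\sum_Iu_I\leq\sum_{r\geq0}\left(\frac n{n+1}\right)^r=n+1.
$$
Lemma \ref{lem:count} below, with $a=x^2$ and $b=x^2/N$, gives
$$
\sum_Iv_I\leq(1-x^2)^{-\sqrt{2n}-1}\,e^{x^2n/N}.
$$
Finally, $\ln(1+t)\geq t-t^2/2$ for every $t\geq0$, so
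$$
(1+t)^{2N}\geq e^{2x\sqrt n-x^2n/N}.
$$
Substituting these three bounds in \eqref{eq:CS} proves the proposition.
\end{proof}

\begin{corollary}
\label{cor:Plancherel}
Let $\kappa=1-\sqrt2\ln\frac43=0.593\ldots$. For all $n\geq1$ and $\lambda\in\mathbb{Y}^n$,
$$
\mathbb{P}l^n(\lambda)\leq\tfrac43(n+1)\,e^{-\kappa\sqrt n}.
$$
\end{corollary}

\begin{proof}
The dimension formulas give $\mathbb{P}_N^n(\lambda)=\mathbb{P}l^n(\lambda)\prod_{(i,j)\in\lambda}\big(1+\frac{j-i}N\big)$. Take $x=1/2$ in Proposition \ref{prop:bound} and let $N\to\infty$.
\end{proof}

The constant obtained in \cite{VK85} in place of $\kappa$ is $2(\pi-2)/\pi^2=0.231\ldots$.

\subsection{Proof of the lemma}
It remains to count the neighbors of $\lambda$, with weights.

\begin{lemma}
\label{lem:count}
If $\lambda\in\mathbb{Y}_N^n$, $0<a<1$ and $b\geq0$, then
$$
\sum_{I\in\mathcal{A}(\lambda)}\ \prod_{i\in I}(a+b\lambda_i)\leq(1-a)^{-\sqrt{2n}-1}\,e^{bn}.
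$$
\end{lemma}

\begin{proof}
For $y\geq0$ and integers $m\geq0$ we have
\begin{equation}
\label{eq:geom}
\sum_{k=0}^m(a+y)^k\leq\frac{(1+y)^m}{1-a}.
\end{equation}
Indeed, this is clear for $m=0$. If it holds for $m$, then the sum up to $m+1$ is at most
$$
1+(a+y)\frac{(1+y)^m}{1-a}\leq(1+y)^m\left(1+\frac{a+y}{1-a}\right)=\frac{(1+y)^{m+1}}{1-a}.
$$

Let $J$ be the set of values taken by $\lambda_1,\dots,\lambda_N$. For $j\in J$, the rows of length $j$ form a block of, say, $m_j$ consecutive indices. A set $I$ belongs to $\mathcal{A}(\lambda)$ exactly when it meets each block in an initial segment, possibly empty. So the sum in the lemma factors over the blocks, and by \eqref{eq:geom} it equals
$$
\prod_{j\in J}\sum_{k=0}^{m_j}(a+bj)^k\leq\prod_{j\in J}\frac{e^{bjm_j}}{1-a}=(1-a)^{-|J|}\,e^{bn}.
$$
The elements of $J$ are distinct nonnegative integers with sum at most $n$. Thus $|J|(|J|-1)/2\leq n$, and $|J|\leq\sqrt{2n}+1$.
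\end{proof}

\section{Proof of the Main Theorems}
\label{sec:main}

\textit{The upper bound.}
This is the counting argument of \cite{VK85,Mk12}, with a standard elementary estimate for $p(n)=|\mathbb{Y}^n|$ in place of the Hardy--Ramanujan formula. Since $p$ is nondecreasing, for $s>0$ we have
$$
\frac{p(n)e^{-ns}}s\leq\frac{p(n)e^{-ns}}{1-e^{-s}}\leq\sum_{k\geq0}p(k)e^{-ks}=\prod_{j\geq1}\frac1{1-e^{-js}}.
$$
The logarithm of the product is $\sum_{k\geq1}\frac1{k(e^{ks}-1)}\leq\frac{\pi^2}{6s}$. The choice $s=\pi/\sqrt{6n}$ yields $p(n)\leq se^{\beta\sqrt n}$. Consequently, for every $N$,
$$
\mathbb{P}_N^n\left\{\lambda:\ \mathbb{P}_N^n(\lambda)\leq e^{-\beta\sqrt n}\right\}\leq p(n)e^{-\beta\sqrt n}\leq\frac\pi{\sqrt{6n}}.
$$
The right-hand side tends to zero, which gives the upper bound in Theorem \ref{thm:meas}. For $n\geq2$ it is less than one, so some diagram has $\mathbb{P}_N^n(\lambda)>e^{-\beta\sqrt n}$. This is the upper bound in Theorem \ref{thm:max}.

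\medskip
\textit{The lower bound.}
Fix $c\geq0$, take $x=\alpha_c\leq1/2$, and set
$$
F(\gamma)=2x-2\gamma x^2+\sqrt2\ln(1-x^2).
$$
Since $-\ln(1-x^2)\leq\frac{x^2}{1-x^2}\leq\frac43x^2<\sqrt2\,x^2$, we have
$$
F(c)>2x-2(1+c)x^2=\alpha_c.
$$
Choose $c'>c$ with $F(c')>\alpha_c$. Whenever $\sqrt n/N\leq c'$, Proposition \ref{prop:bound} shows that every $\lambda\in\mathbb{Y}_N^n$ satisfies
$$
-\frac1{\sqrt n}\ln\mathbb{P}_N^n(\lambda)\geq F(c')-\frac1{\sqrt n}\ln\frac{n+1}{1-x^2}.
$$
The right-hand side depends only on $c$ and $n$, and it exceeds $\alpha_c$ for large $n$. The condition $\sqrt n/N\leq c'$ holds for all $N$ allowed in Theorem \ref{thm:max}, and for all large $n$ in Theorem \ref{thm:meas}. Both theorems are proved. \qed

\begin{remark}
\label{rem:constants}
We check that nothing is lost in the constant; this is not needed for the proofs above. The slope of the curved part of Biane's limit shape is
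$$
\omega(z)=\frac2\pi\arcsin\frac{z+c}{\sqrt{1+c^2+2cz}},\qquad -1<z<1,
$$
and the argument of \cite[Section 5]{Mk12} gives the lower constant
$$
A_c=\frac14\int_{-1}^1(1-|\omega(z)|)^2\,dz.
$$
Put $\psi=\frac\pi2(1-|\omega|)$, so that $\sin^2\psi=(1-z^2)/(1+c^2+2cz)$. For $0<\sigma<1$, solving a quadratic inequality shows that $\{z:\sin\psi>\sigma\}$ has length at most $2\sqrt{(1-\sigma^2)(1-c^2\sigma^2)_+}$. Integrating over these level sets,
$$
A_c\leq\frac4{\pi^2}\int_0^1\arcsin\sigma\,\sqrt{(1-c^2\sigma^2)_+}\,d\sigma
\leq\min\left\{\frac{2(\pi-2)}{\pi^2},\frac2{3\pi c^2}\right\},
$$
where the second entry uses $\arcsin\sigma\leq\pi\sigma/2$. Hence $A_c<\min\{\frac14,\frac1{4c}\}\leq\alpha_c$ for every $c>0$.

In the last formula of the preprint of \cite{Mk12} the integrand is printed as $(\sign z-\omega)^2$, in place of the $(\sign\omega-\omega)^2$ of the preceding step. This must be a slip: the printed expression tends to $1$ as $c\to\infty$, whereas any valid constant tends to $0$. Indeed, the numbers $\lambda_i+N-i$ are distinct, nonnegative, and have sum $n+\binom N2$, so
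$$
|\mathbb{Y}_N^n|\leq\frac1{N!}\binom{n+N^2}N\leq\big(e^2(1+n/N^2)\big)^N.
$$
Thus no lower constant in Theorem \ref{thm:max} can exceed $(2+\ln(1+c^2))/c$. This also shows that the decay of $\alpha_c$ for large $c$ is optimal up to a logarithmic factor.
\end{remark}

\end{document}
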